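\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\begin{document}

\title{Exact solvability of the Schr\"odinger Equation with Dunkl Derivative: two angular momenta single out the Pseudo-Harmonic Oscillator and the Mie-type Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the rational central potentials for which the Schr\"odinger equation with Dunkl derivative is exactly solvable, for any finite reflection group and any dimension $d\ge2$. Suppose that for just two values of the angular momentum there are infinitely many bound states, all given by Liouvillian functions. We prove that the potential is then a pseudo-harmonic oscillator or a Mie-type potential, and hence solvable for every angular momentum. One value is not enough. For any other rational potential, and for all angular momenta but at most one, only $O(\sqrt N)$ of the $N$ lowest states are Liouvillian, and only finitely many unless the potential grows quadratically. We prove a similar uniqueness result for the free-particle spherical waves, and show that for generic Dunkl parameters the Morse, Hulth\'en, Yukawa and Woods-Saxon potentials have no Liouvillian bound or scattering states.
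\end{abstract}

\section{Introduction}

Reflection operators entered quantum mechanics through the work of Wigner and Yang \cite{WY}. The differential-difference operators of Dunkl extend this construction to every finite reflection group and come with their own theory of spherical harmonics \cite{dunkl,DX}.

The oscillator and the Coulomb problem with Dunkl derivative were solved in the plane in Refs.~\cite{GIVZ,GLV}. For the group $\mathbb Z_2^3$, Mota and Ojeda-Guill\'en \cite{MO} solved the free particle, the pseudo-harmonic oscillator and the Mie-type potential. Such solutions are now available for $\mathbb Z_2^d$ \cite{HLM}, and oscillator and Coulomb problems have been studied for general reflection groups \cite{rosler,BKO,FH}. The search for further models has led to rational extensions and quasi-exactly solvable potentials \cite{Qdunkl}, and to potentials of exponential type \cite{expo}. These works provide examples, but do not decide which potentials can be solved.

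The converse question has been treated under additional assumptions. The quantum versions of Bertrand's theorem in Refs.~\cite{GPR,WZ} work inside prescribed families of power laws. Acosta-Hum\'anez, Morales-Ruiz and Weil \cite{AMW} expressed solvability in terms of Liouvillian eigenfunctions and analyzed many potentials with Kovacic's algorithm \cite{kov}. The closest result to ours is Combot's classification \cite{combot} of the rational one-dimensional potentials which are solvable by rigid functions (a class containing the Liouvillian and hypergeometric ones) at \emph{every complex energy}. Potentials without monodromy at every energy were studied in Refs.~\cite{DG,obl}, and exceptional operators, with polynomial eigenfunctions of all but finitely many degrees, in Ref.~\cite{GGM}.

Here we turn the solvability result of Ref.~\cite{MO} into a necessary and sufficient condition, for every reflection group. Our assumptions concern only the physical bound states, and no ansatz is made for them. Call an angular momentum channel \emph{exactly solvable} if it has infinitely many bound states and all of them are Liouvillian. We prove that \emph{for a rational potential, admissible in the sense of Section 2, the following are equivalent: two channels are exactly solvable; all channels are exactly solvable; the potential is}
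\begin{equation}
V=Ar^2+\frac B{r^2}+C\qquad\text{\emph{or}}\qquad V=-\frac Ar+\frac B{r^2}+C,\qquad A>0.\label{list}
\end{equation}
We also bound the number of Liouvillian states of every other admissible potential. To our knowledge these results are new even for the ordinary Laplacian.

Section 2 separates the variables. Section 3 describes the Liouvillian solutions of the radial equation and derives a test for the poles of the potential. The free particle and the short-range potentials are the subject of Section 4. In Section 5 we show that many Liouvillian bound states in one channel restrict the poles. The classification is completed in Section 6 for confining potentials and in Section 7 for the remaining ones. Section 8 contains our conclusions.

\section{Angular solutions for any finite reflection group}

Let $\mathcal R_+$ be the positive roots of a finite reflection group in $\mathbb R^d$, $d\ge2$. Let $R_v$ be the reflection operator of the root $v$, and let $\mu_v\ge0$ be parameters invariant under the group. With unit mass and $\hbar=1$, the Schr\"odinger equation is
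\begin{equation}
\Big(-\frac12\sum_{i=1}^dD_i^2+V(r)\Big)\Psi=\mathcal E\Psi,\qquad
D_i=\frac{\partial}{\partial x_i}+\sum_{v\in\mathcal R_+}\frac{\mu_vv_i}{v\cdot x}(1-R_v).
\end{equation}
Put $\lambda=\frac d2-1+\sum_v\mu_v\ge0$. The Dunkl spherical harmonics $Y_l$ of degrees $l=0,1,2,\dots$ are complete on the unit sphere with the weight $\prod_v|v\cdot x|^{2\mu_v}$, and \cite{DX}
\begin{equation}
\sum_iD_i^2\,\big[f(r)Y_l(x/r)\big]=\Big(f''+\frac{2\lambda+1}{r}f'-\frac{l(l+2\lambda)}{r^2}f\Big)Y_l(x/r).
\end{equation}
The substitution $\Psi=r^{-\lambda-1/2}u(r)Y_l(x/r)$ gives the radial equation of the \emph{channel} $l$,
\begin{equation}
u''=(U-E)u,\qquad U=2V+\frac{(l+\lambda)^2-\frac14}{r^2},\qquad E=2\mathcal E.\label{rad}
\end{equation}
For $\mathbb Z_2^3$ this is the equation of Ref.~\cite{MO}, whose parameter $s$ equals $l+\lambda-\frac12$. For potentials written with a term $B/r^2$ we abbreviate
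\begin{equation}
\alpha=\sqrt{(l+\lambda)^2+2B}.
\end{equation}

A real rational function $V$ is \emph{admissible} if it has no poles in $(0,\infty)$, is bounded below for large $r$, and satisfies $-\lambda^2\le\lim_{r\to0^+}2r^2V\le+\infty$. The last condition excludes the fall to the center. Complex poles, negative poles and repulsive cores of any order are allowed.

At the origin we impose the usual (Friedrichs) condition. It selects the principal solution, that is, the real solution, unique up to a factor, for which $\int_0u^{-2}dr$ diverges. A \emph{bound state} is a square-integrable principal solution with $E<U(\infty)\le+\infty$. By Sturm's theory the bound states $u_n$ have energies $E_0<E_1<\cdots$, and $u_n$ has $n$ positive zeros. If there are infinitely many, then $E_n\to U(\infty)$.

\section{Liouvillian solutions of the radial equation}

A function is \emph{Liouvillian} if it is obtained from rational functions by finitely many algebraic operations, integrations and exponentiations. We use the following classical theorem \cite{kap,kov}. Let $U$ belong to a differential field with constants $\mathbb C$. If Eqn.~(\ref{rad}) has a nonzero solution which is Liouvillian over this field, then the Riccati equation for $w=u'/u$,
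\begin{equation}
w'+w^2=U-E,\label{ric}
\end{equation}
has a solution algebraic over the field. For the field $\mathbb C(r)$, either there is such a solution of degree at most two, or all solutions of Eqn.~(\ref{rad}) are algebraic.

Let $V$ be admissible and $E\ne U(\infty)$. Then infinity is an irregular singular point, so the solutions are not all algebraic. A Liouvillian solution can therefore exist only in two cases:
\begin{itemize}
\item[(a)] Eqn.~(\ref{ric}) has exactly one rational solution.
\item[(b)] Eqn.~(\ref{ric}) has two distinct solutions $w_\pm$ which are both rational, or conjugate of degree two.
\end{itemize}
We follow Kovacic's count of exponents, keeping track of the dependence on $E$. Let $S$ be the set formed by the origin and the complex poles of $V$.

We begin with case (a). Outside $S$, a meromorphic solution of Eqn.~(\ref{ric}) has only simple poles of residue one. Let $\pi_a$ be its principal part at $a\in S$. If $U=b(r-a)^{-2}+\cdots$, where $b$ may vanish, then $\pi_a=\rho_a/(r-a)$ with $\rho_a(\rho_a-1)=b$. If $U$ has a pole of higher order, this order is $2p$ and $w$ has a pole of order $p\ge2$. The terms of orders $-2p,\dots,-p-1$ in Eqn.~(\ref{ric}) then fix $\pi_a$ after a choice of sign. Thus \emph{each $\pi_a$ has at most two possible values, and they do not depend on $E$}. A rational solution has the form
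\begin{equation}
w=w_\infty+\frac{g'}g+\frac{P'}P,\qquad \frac{g'}g=\sum_{a\in S}\pi_a,\label{form}
\end{equation}
where $w_\infty$ and $P$ are polynomials, $P$ has no zeros in $S$, and $g$ comes from a finite list independent of $E$.

Let $\nu=\deg P$ and let $\rho$ be the sum of the residues of $g'/g$. At infinity $w=w_\infty+(\nu+\rho)/r+\cdots$. If $U$ grows, it must do so with an even power $2p$. For $p\ge2$, the number $\nu+\rho$ is fixed, up to a choice of sign, by the terms $r^{2p},\dots,r^{p-1}$ of Eqn.~(\ref{ric}). These do not contain $E$, so $\nu$ is bounded. In the remaining cases the same comparison gives
\begin{align}
&U=\omega^2(r-c)^2+U_0+O(r^{-1}): && w_\infty=\mp\omega(r-c), && E=U_0\pm\omega(2\nu+2\rho+1),\label{osc}\\
&U=U_0-Z/r+O(r^{-2}): && w_\infty=\mp\kappa, && \nu+\rho=\pm Z/(2\kappa),\label{cou}
\end{align}
where $\omega>0$ and $\kappa^2=U_0-E$.

In case (b), write $w_\pm=u_\pm'/u_\pm$ and $z=u_+u_-$, normalized so that $w_+-w_-=1/z$. Then $z^2$ is rational, has no poles outside $S$, and
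\begin{equation}
z'''=4(U-E)z'+2U'z.
\end{equation}
Suppose that $z$ behaves as $(r-a)^s$ at $a\in S$. If $U=b(r-a)^{-2}+\cdots$, then $(s-1)(s^2-2s-4b)=0$. If $U$ has a pole of order $p>2$, then $s=p/2$. Similarly, if $U-E$ behaves as $r^p$ at infinity, $p\ge0$, then $z$ behaves as $r^{-p/2}$. Hence \emph{the degree of the rational function $z^2$ is bounded independently of $E$}.

We now derive the test for poles. Let $a$ be a pole of $U$, and take a disc around $a$ containing no other point of $S$. Put $E=-k^2$. Suppose that, for a sequence of complex $k\to\infty$, Eqn.~(\ref{ric}) has solutions $w$ meromorphic in the disc such that
\begin{equation}
w/k\to1\quad\text{uniformly on a fixed annulus around $a$ in the disc}.\label{hyp}
\end{equation}
The function $\eta=w-k$ satisfies $\eta=(U-\eta')/(2k+\eta)$. We apply Cauchy's estimate for $\eta'$ three times, on shrinking annuli. This improves $\eta=o(k)$ first to $o(1)$, then to $O(k^{-1})$, and finally to
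\begin{equation}
\eta=\frac U{2k}+O(k^{-2})\label{eta}
\end{equation}
on a circle $\Gamma$ around $a$.

Pass to a subsequence with a common $\pi_a$, and let $r_1,\dots,r_m$ be the other poles of $w$ inside $\Gamma$. The integral $\frac1{2\pi i}\oint_\Gamma\eta\,dr=m+\operatorname{Res}_a\pi_a$ tends to zero and takes values in a discrete set. So it vanishes for large $k$, and $m$ is constant. Integrating $\eta'+2k\eta+\eta^2=U$ over $\Gamma$, we find $\oint U=\oint\eta^2=(2k)^{-2}\oint U^2+O(k^{-3})$. Consequently
\begin{equation}
\operatorname{Res}_aU=\operatorname{Res}_aU^2=0.\label{kdv}
\end{equation}
Moreover, for $r$ outside $\Gamma$,
\begin{equation}
\pi_a(r)+\sum_{j=1}^m\frac1{r-r_j}=\frac1{2\pi i}\oint_\Gamma\frac{\eta(t)\,dt}{r-t}\longrightarrow0.
\end{equation}
Along a subsequence the $r_j$ converge, and the limiting identity forces $\pi_a=-m/(r-a)$. Hence $U=m(m+1)(r-a)^{-2}+\cdots$. Since $a$ is a pole without residue, $m\ge1$. The second condition in (\ref{kdv}) now removes the linear term. We have proved that \emph{condition (\ref{hyp}) implies}
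\begin{equation}
U=\frac{m(m+1)}{(r-a)^2}+\text{const}+O\big((r-a)^2\big),\qquad m\in\{1,2,\dots\}.\label{locus}
\end{equation}
These are the first of the trivial monodromy conditions of Duistermaat and Gr\"unbaum \cite{DG}, and $U$, $U^2$ are the first conserved densities of the Korteweg-de Vries equation.

The angular momentum enters Eqn.~(\ref{locus}) in a simple way. If $a\neq0$ and $V_1$ is the coefficient of $r-a$ in the Laurent series of $V$, the absence of the linear term reads
\begin{equation}
(l+\lambda)^2-\tfrac14=a^3V_1.\label{one}
\end{equation}
Therefore, \emph{at a pole $a\ne0$, Eqn.~(\ref{locus}) holds in at most one channel}.

\section{The Free-Particle Spherical Waves and the short-range potentials with Dunkl derivative}

For $V=C+B/r^2$, which includes the free particle, Eqn.~(\ref{rad}) reduces to Bessel's equation and the spherical waves are
\begin{equation}
u=\sqrt r\,J_\alpha\big(\sqrt{2(\mathcal E-C)}\,r\big).\label{free}
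\end{equation}
By Liouville's theorem, for $\mathcal E\ne C$ this equation has a nonzero Liouvillian solution if and only if $\alpha\in\mathbb Z+\frac12$ \cite{kov}.

Now let $V=C+O(r^{-2})$ at infinity be any admissible potential. Suppose that one channel has Liouvillian solutions at infinitely many energies. Since $Z=0$ in Eqn.~(\ref{cou}), the degree of $w$ is bounded in case (a). In case (b), the function $z^2$ has bounded degree, $w_\pm=(z'\pm1)/(2z)$, and Eqn.~(\ref{ric}) is equivalent to
\begin{equation}
z^{-2}=4(U-E)-2\theta'-\theta^2,\qquad\theta=z'/z.\label{zz}
\end{equation}
By Chevalley's theorem, the set of $E$ for which Eqn.~(\ref{ric}) has a rational solution of degree below a given bound is constructible, that is, finite or cofinite in $\mathbb C$. The same is true of Eqn.~(\ref{zz}) for $z^2$. One of these two sets is infinite, so we can let $E=-k^2\to\infty$ within it.

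Since the degrees are bounded, along a subsequence the zeros and poles of $w$, or of $z^2$, converge on the Riemann sphere. Around any pole $a$ of $U$, choose a small closed annulus avoiding their limits. In the first case, Eqns.~(\ref{form}) and (\ref{cou}) give (\ref{hyp}) after a choice of the sign of $k$. In the second case, $\theta$ and $\theta'$ are bounded on the annulus, so
\begin{equation}
w=\tfrac12\theta+\big(k^2+U-\tfrac12\theta'-\tfrac14\theta^2\big)^{1/2}
\end{equation}
is single-valued there and satisfies (\ref{hyp}). This function is algebraic and can branch only in $S$, so it is meromorphic in the disc.

Hence Eqn.~(\ref{locus}) holds at every pole of $U$. If $V$ has a pole $a\ne0$, the channel is fixed by Eqn.~(\ref{one}). Otherwise $V=C+B/r^2$. Therefore, \emph{an admissible potential $V=C+O(r^{-2})$ not of the form $C+B/r^2$ has Liouvillian solutions at only finitely many energies, in every channel but at most one}. For a single channel, this is closely related to the known description of rational Korteweg-de Vries potentials \cite{AMM,DG}.

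We can also treat the potentials
\begin{equation}
V=C+\frac B{r^2}+F(r,\xi),\qquad \xi=e^{-br},\quad b>0,\label{exp}
\end{equation}
where $F$ is rational and $F(r,0)=0$. A Liouvillian solution gives a solution of Eqn.~(\ref{ric}) algebraic over $\mathbb C(r,\xi)$. It has a Puiseux expansion $w=\sum_{s\ge s_0}w_s(r)\xi^s$ whose coefficients are algebraic functions. A derivation extends uniquely to an algebraic extension, so $w'=\sum(w_s'-bsw_s)\xi^s$. If the leading exponent $s_0$ were negative, the term $\xi^{2s_0}$ of $w^2$ could not cancel. Thus
\begin{equation}
w_0'+w_0^2=2C-E+\frac{\alpha^2-\frac14}{r^2},
\end{equation}
and $\exp\int w_0$ is a Liouvillian solution of the equation with $F=0$. Therefore, \emph{if $\alpha\notin\mathbb Z+\frac12$, the potential (\ref{exp}) has no nonzero Liouvillian solution at any energy $\mathcal E\neq C$}. The Morse, Hulth\'en, Yukawa, Woods-Saxon and Deng-Fan potentials have this form with $B=0$. In three dimensions, they have no such solution in any channel unless $\sum_v\mu_v$ is an integer.

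\section{Bound states and the poles of the potential}

From now on $V$ is admissible. Let $M_l(N)$ be the number of Liouvillian bound states $u_n$ with $n<N$ in the channel $l$.

Only finitely many of them fall under case (b). Indeed, the Puiseux expansions at infinity give $w_\pm^2\sim U-E$, while $w_++w_-=z'/z\to0$. So one of $u_\pm$ decays and the other grows, both at least exponentially, and $u_n$ is a multiple of the first. Its $n$ nodes are then zeros of $z^2$, whose degree is bounded.

In case (a), $w$ is real because it is unique. Sturm's separation theorem, applied to $u_n$ and $\exp\int w$, gives $\nu\ge n-1$. If $M_l$ is unbounded, then so is $\nu$, and $U$ is either of type (\ref{osc}) or of type (\ref{cou}) with $Z\ne0$. For $Z<0$ there are only finitely many bound states, so $Z>0$. For large $n$ the upper signs must hold (with $\kappa>0$), and thus $\exp\int w$ decays and is proportional to $u_n$. Hence, \emph{if $M_l$ is unbounded, $V$ grows quadratically or has an attractive Coulomb tail, and all but finitely many Liouvillian bound states have the respective form}
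\begin{equation}
u_n=g\,P_n\,e^{-\omega(r-c)^2/2}\qquad\text{\emph{or}}\qquad u_n=g\,P_n\,e^{-\kappa_nr}.\label{states}
\end{equation}

Call the channel \emph{rich} if $M_l(N)$ is unbounded and, in the case of quadratic growth, $M_l(N)/\sqrt N$ is unbounded as well. For the rest of this Section the channel is rich. We first extend the factorization (\ref{states}) from the bound states to all complex energies.

Let $\mathcal F$ be the class of entire functions of $E$ bounded by $Ke^{K\sqrt{|E|}}$ for some $K$. We can choose $g$ in its finite list so that \emph{any function in $\mathcal F$ which vanishes at the energies of all the states (\ref{states}) with this $g$ is identically zero}. In the Coulomb case any $g$ occurring infinitely often will do, since the energies accumulate at $U_0$. In the quadratic case, comparison with the Dirichlet problem on $[1,1+\sqrt n]$ gives $E_n=O(n)$. By Jensen's formula, a nonzero function in $\mathcal F$ vanishes at only $O(\sqrt N)$ of the first $N$ levels, whereas for some $g$ the number of states is not $O(\sqrt N)$. We fix such a $g$, together with one of its states $u_*$, of energy $E_*$.

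Since $u_*'/u_*$ is rational and $\int_0u_*^{-2}$ diverges, we may take $u_*$ positive and increasing on some interval $(0,r_0]$. On this interval define
\begin{equation}
\varphi=u_*\sum_{j\ge0}(E_*-E)^jh_j,\qquad h_0=1,\qquad
h_j(r)=\int_0^r\frac{dt}{u_*(t)^2}\int_0^tu_*(s)^2h_{j-1}(s)\,ds.\label{phi}
\end{equation}
By induction, $0\le h_j'\le r^{2j-1}/(2j-1)!$ and $0\le h_j\le r^{2j}/(2j)!$ for $j\geq1$. Thus $\varphi(r,E)$ solves Eqn.~(\ref{rad}), is entire in $E$, and satisfies $\varphi/u_*\to1$ at the origin. For real $E$ it is the principal solution, so $\varphi(r,E_n)$ is a multiple of $u_n$.

Put $E=-k^2$ with $|k|\ge1$. By Gronwall's inequality, continuation along a fixed path of length $L$ avoiding $S$ multiplies $|k\varphi|+|\varphi'|$ by at most a constant times $e^{L|k|}$. The continued values of $\varphi$ and $\varphi'$ therefore belong to $\mathcal F$, uniformly along the path. Choose $\epsilon\le r_0$ so small that the disc $|r|\le7\epsilon$ contains no nonzero point of $S$ and no zero of $u_*/g$. Since $1+\pi<5$, continuation from $r=\epsilon$ along either half of the circle gives
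\begin{equation}
|k\varphi|+|\varphi'|\le Ke^{5\epsilon|k|}\qquad\text{for }|r|=\epsilon.\label{small}
\end{equation}

The function $f=\varphi/g$ satisfies a second order linear equation with rational coefficients. By Eqn.~(\ref{states}), it is entire in $r$ at each of the selected energies. The changes of $f$ and $f'$ along any loop in $\mathbb C\setminus S$ belong to $\mathcal F$ and vanish at these energies, so they vanish identically. Thus $f$ is single-valued. Its Laurent coefficients of negative order at the points of $S$ are contour integrals, belong to $\mathcal F$, and vanish for the same reason. We conclude that
\begin{equation}
\varphi(r,E)/g(r)\ \text{\emph{is an entire function of $r$ for every }}E\in\mathbb C.\label{entire}
\end{equation}

Next we examine the origin. Suppose that $U$ has there a pole of order greater than two, so that $u_*'/u_*=br^{-p}+\cdots$ with $p\ge2$ and $b\ne0$. By (\ref{entire}), (\ref{small}) and the maximum principle, $\varphi/u_*$ is holomorphic and bounded by $Ke^{K\sqrt{|E|}}$ in $|r|\le\epsilon$. Cauchy's formula on the circle $|E-E_*|=j^2$ shows that $h_j$ is holomorphic in this disc, with $|h_j|\le K_1^jj^{-2j}$ for $j\ge1$. On the other hand,
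\begin{equation}
h_j''+2\frac{u_*'}{u_*}h_j'=h_{j-1},\qquad h_j(0)=0.
\end{equation}
The second term dominates the first at $r=0$, and induction gives
\begin{equation}
h_j=\frac{r^{(p+1)j}}{[2b(p+1)]^j\,j!}\,\big(1+O(r)\big).
\end{equation}
Cauchy's estimate for this coefficient would imply $1/j!\le K_2^jj^{-2j}$ for all $j$, which is false. Hence $U$ has at most a double pole at the origin.

Finally, let $a\ne0$ be a pole. By (\ref{entire}), $w=\varphi'/\varphi$ is meromorphic in the whole plane, and we show that it satisfies (\ref{hyp}). Put $\tau=a/|a|$ and $k=t/\tau$ with $t>0$. The functions $\varphi_\pm=\varphi'\pm k\varphi$ and $\zeta=\varphi_-/\varphi_+=(w-k)/(w+k)$ obey
\begin{equation}
\varphi_\pm'=\pm k\varphi_\pm+\frac U{2k}(\varphi_+-\varphi_-),\qquad
\zeta'=-2k\zeta+\frac U{2k}(1-\zeta)^2.\label{sys}
\end{equation}
Assume that for all large $t$ we had $|\varphi_+|\le|\varphi_-|$ on the whole segment from $\epsilon\tau$ to $7\epsilon\tau$. In terms of the arc length $s$, we would have $d|\varphi_-|/ds\le(-t+K/t)|\varphi_-|$. With Eqn.~(\ref{small}), this gives $\varphi(7\epsilon\tau,-k^2)=O(e^{-\epsilon t})$. The left side is an even entire function of $k$ of exponential type, so it would decay exponentially at both ends of a line. Its Fourier transform along that line would be analytic and, by the Paley-Wiener theorem, compactly supported. The function would then vanish identically, in contradiction with $u_*(7\epsilon\tau)\ne0$.

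Thus, for a sequence $t\to\infty$, we have $|\zeta|<1$ somewhere on the segment. Consider a path which avoids $S$ and on which $\operatorname{Re}(k\,dr)\ge\delta|k|\,ds$, with $\delta>0$ fixed. As long as $|\zeta|\le1$, Eqn.~(\ref{sys}) gives
\begin{equation}
\frac{d|\zeta|}{ds}\le-2\delta|k|\,|\zeta|+\frac K{|k|}.\label{cone}
\end{equation}
For large $|k|$ the bound $|\zeta|\le1$ therefore persists along the path, and $\zeta=O(k^{-2})$ after any fixed positive length. In particular $|\zeta(7\epsilon\tau)|\le1$.

Every point of a small closed annulus around $a$ can be reached from $7\epsilon\tau$ by a polygonal path of this kind, because $S$ is finite and $7\epsilon<|a|$. Nearby points are reached by nearby paths, so by compactness the constants are uniform. Since $\zeta$ is single-valued, $\zeta\to0$ uniformly on the annulus, which is (\ref{hyp}).

Therefore, \emph{in a rich channel $U$ has at most a double pole at the origin and satisfies Eqn.~(\ref{locus}) at every other pole. In particular, if $V$ has a pole $a\ne0$, at most one channel is rich, and it is given by Eqn.~(\ref{one})}.

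\section{The Pseudo-Harmonic Oscillator and the confining potentials with Dunkl derivative}

For $V=Ar^2+B/r^2+C$ and $\omega=\sqrt{2A}>0$, Eqn.~(\ref{rad}) reduces to Laguerre's equation exactly as in Ref.~\cite{MO}, and
\begin{equation}
u_n=\sqrt{\frac{2\,n!\,\omega^{\alpha+1}}{\Gamma(n+\alpha+1)}}\;r^{\alpha+\frac12}e^{-\omega r^2/2}L_n^\alpha(\omega r^2),\qquad
\mathcal E=\omega(2n+\alpha+1)+C.\label{pho}
\end{equation}
Since $u_n$ has $n$ nodes, there are no other bound states, and every channel is exactly solvable.

Conversely, let $V\to+\infty$ at infinity, and suppose that $V$ has a rich channel and no pole $a\ne0$. By Section 5, after rescaling $r$ and shifting the energy,
\begin{equation}
U=(r-c)^2-\frac Zr+\frac{\sigma(\sigma-1)}{r^2},\qquad\sigma=\alpha+\tfrac12>0.
\end{equation}
We must show that $c=Z=0$. All but finitely many Liouvillian bound states have the form
\begin{equation}
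u=r^\sigma e^{-(r-c)^2/2}\prod_{j=1}^\nu(r-r_j),\qquad E=2\nu+2\sigma+1,\label{poly}
\end{equation}
with distinct nonzero $r_j$. The vanishing of the residue of Eqn.~(\ref{ric}) at $r_j$ gives Stieltjes' relations
\begin{equation}
\sum_{i\ne j}\frac1{r_j-r_i}+\frac\sigma{r_j}=r_j-c.
\end{equation}
If the largest imaginary part of a zero were positive, the two sides would have imaginary parts of opposite signs at that zero. The polynomial is real, so all the $r_j$ are real. We shall compute the integer $I=\sum_j\operatorname{sgn}r_j$ for large $E$.

On the imaginary axis write $w(iy)=X(y)-iY(y)$, $y>0$, where
\begin{equation}
X=c-\sum_j\frac{r_j}{y^2+r_j^2},\qquad Y=y+\frac\sigma y+\sum_j\frac y{y^2+r_j^2},\qquad
\int_0^\infty(X-c)\,dy=-\frac\pi2I.\label{XY}
\end{equation}
The imaginary and real parts of Eqn.~(\ref{ric}) are
\begin{equation}
X'+2XY=2cy-\frac Zy,\qquad Y'+Y^2=Q^2+\frac{\sigma(\sigma-1)}{y^2}+X^2-c^2,\label{pair}
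\end{equation}
where $Q=\sqrt{y^2+E}$ and primes now denote derivatives in $y$. All the constants below are independent of $y$ and $E$.

Put $X_0=|c|+|Z|/(2\sigma)$. The first equation gives $X(0)=-Z/(2\sigma)$, and its right side is at most $2X_0Y$ in modulus. So $|X|$ decreases whenever it exceeds $X_0$, and hence $|X|\le X_0$. By the second equation, $\Delta=y(Y-Q)$ satisfies
\begin{equation}
\Delta'=-\Big(Y+Q-\frac1y\Big)\Delta+O\Big(y+\frac1y\Big),\qquad\Delta(0)=\sigma.
\end{equation}
We have $Y+Q=|Y-Q|+2\min(Y,Q)\ge|\Delta|/y+2y$. The coefficient $Y+Q-1/y$ thus exceeds $y+1/y$ when $|\Delta|\ge2$, and $\Delta$ is bounded too. With $\beta=Q+1/y$ this means $Y=\beta+O(1/y)$, so that
\begin{equation}
X'+2\beta X=2cy-\frac Zy+O\Big(\frac{|X|}y\Big).\label{lin}
\end{equation}

The functions $\beta$ and $y\beta^2=yQ^2+2Q+1/y$ are convex, exceed $\sqrt E$, and tend to infinity at both ends of $(0,\infty)$. Their reciprocals therefore vanish at both ends and have total variation $O(E^{-1/2})$. Also,
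\begin{equation}
\int_0^\infty\frac{dy}{Q^2}=\frac\pi{2\sqrt E},\qquad
\int_0^\infty\frac{dy}{y^2\beta^2}\le\frac1{\sqrt E},\qquad
\int_0^\infty\frac{dy}{y\beta}=\frac{\log E+O(1)}{\sqrt E}.\label{ints}
\end{equation}
For the last integral, $1/(y\beta)$ differs from $1/(1+y\sqrt E)$ by at most $y/(2E^{3/2})$ on $y\le\sqrt E$, and it is smaller than $y^{-2}$ elsewhere.

Eqn.~(\ref{lin}) implies $|X|'+2\beta|X|\le K(y+1/y)$ almost everywhere. We divide by $y\beta^2$ and integrate, the first term by parts. Since $X$ is bounded, we obtain
\begin{equation}
\int_0^\infty\frac{|X|}{y\beta}\,dy=O(E^{-1/2}).\label{err}
\end{equation}
Dividing Eqn.~(\ref{lin}) by $2\beta$ and using $y/\beta=y/Q-1/(\beta Q)$, we get
\begin{equation}
X-c=c\Big(\frac yQ-1\Big)-\frac Z{2y\beta}-\frac c{\beta Q}-\frac{X'}{2\beta}+O\Big(\frac{|X|}{y\beta}\Big).
\end{equation}
The first term integrates to $-c\sqrt E$. Each of the last three contributes $O(E^{-1/2})$, by Eqn.~(\ref{ints}), an integration by parts and Eqn.~(\ref{err}), respectively. Hence the energy of every state (\ref{poly}) satisfies a second quantization condition,
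\begin{equation}
\pi I=2c\sqrt E+Z\,\frac{\log E}{\sqrt E}+O(E^{-1/2}),\qquad I\in\mathbb Z.\label{second}
\end{equation}

If $c=0$ and $Z\ne0$, the right side tends to zero and is nonzero for large $E$, so there are only finitely many states (\ref{poly}). If $c\ne0$, two large energies $E<E'$ with the same $I$ satisfy $\sqrt{E'}-\sqrt E=O(E^{-1/2})$, that is, $E'-E=O(1)$. The energies (\ref{poly}) are at least $2$ apart, so each $I$ occurs a bounded number of times. Since $I=O(\sqrt E)$ and $E_n=O(n)$, we find $M_l(N)=O(\sqrt N)$. In neither case is the channel rich, and so $c=Z=0$.

Combining this with Section 5, we have shown the following. \emph{Let $V$ be admissible and confining, but not a pseudo-harmonic oscillator. If $V$ does not grow quadratically, then $M_l$ is bounded in every channel. If it does, then $M_l(N)=O(\sqrt N)$ in every channel but at most one, and an exception requires a pole $a\ne0$.}

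When $V$ has a non-real pole $a$, the bound $O(\sqrt N)$ improves to $O(1)$. To see this, take $\operatorname{Im}a>0$, $w=u_n'/u_n$ and $k=-i\sqrt{E_n}$ along infinitely many states (\ref{states}). Then $|\zeta|=1$ on the positive axis. Eqn.~(\ref{cone}), applied to paths rising from that axis, gives (\ref{hyp}) directly, and so the channel is again fixed by Eqn.~(\ref{one}).

The exceptional channel does occur. For any $l_0$ with $\alpha_0=l_0+\lambda>0$, take
\begin{equation}
V=\frac{r^2}2+\frac2{r^2+\alpha_0}-\frac{4\alpha_0}{(r^2+\alpha_0)^2}.
\end{equation}
In the channel $l_0$ this is Quesne's extended oscillator \cite{Q08}, all of whose bound states are given by exceptional Laguerre polynomials. By the last paragraph, each of its other channels has only finitely many Liouvillian bound states.

Nor can finitely many Liouvillian states in several channels be excluded. For an integer $J\ge0$, the sextic potential $2V=r^6-(4J+2\lambda+4)r^2$ has at least $J-j+1$ of them in each channel $l=2j\le2J$ \cite{tur}.

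\section{The Mie-Type Potential and the non-confining potentials with Dunkl derivative}

For $V=-A/r+B/r^2+C$ with $A>0$, put $\kappa=A/(n+\alpha+\frac12)$. The reduction to Laguerre's equation gives
\begin{align}
u_n&=\sqrt{\frac{2\kappa\,n!}{(2n+2\alpha+1)\Gamma(n+2\alpha+1)}}\;(2\kappa r)^{\alpha+\frac12}e^{-\kappa r}L_n^{2\alpha}(2\kappa r),\nonumber\\
\mathcal E&=C-\frac{A^2}{2\left(n+\alpha+\frac12\right)^2}.\label{mie}
\end{align}
The count of nodes again shows that every channel is exactly solvable. For $\mathbb Z_2^3$, these levels agree with the quantization condition of Ref.~\cite{MO}.

Conversely, let $V$ be admissible with a finite limit at infinity, and suppose that some channel has infinitely many Liouvillian bound states. This channel is rich. By Section 5, $V=C-A/r+O(r^{-2})$ at infinity with $A>0$, and $V$ has at most a double pole at the origin. If $V$ has no other pole, it is of Mie type. If it has another pole, the channel is fixed by Eqn.~(\ref{one}). Therefore, \emph{an admissible non-confining potential which is not of Mie type has only finitely many Liouvillian bound states in every channel but at most one}.

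An exactly solvable channel has $M_l(N)=N$. By the last statement and by Section 6, two such channels force $V$ to be one of the potentials (\ref{list}). By Eqns.~(\ref{pho}) and (\ref{mie}), these potentials are exactly solvable in all channels. This proves the equivalence stated in the Introduction.

\section{Concluding Remarks}

We have shown that the pseudo-harmonic oscillator and the Mie-type potential are the only admissible rational potentials which are exactly solvable in two channels, and that one channel does not suffice. The formulas (\ref{free}), (\ref{pho}) and (\ref{mie}) are direct extensions of known ones; the new content is the converse, together with the bounds on the number of Liouvillian states. The reflection group, the dimension and the Dunkl parameters enter only through $\lambda$. Thus no choice of them enlarges the list, and setting $\mu_v=0$ gives the same classification for the ordinary Schr\"odinger equation.

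Our notion of solvability does not include non-Liouvillian special functions, such as the Airy function. Apart from the family (\ref{exp}), we have not treated non-rational potentials. It also remains open whether $O(\sqrt N)$ can be replaced by $O(1)$ for potentials of quadratic growth whose poles are all real.

\end{document}
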